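\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\pH}{{}^pH}
\newcommand{\pD}{{}^pD}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\title{Hypersurface Singularities and the Realization of Perverse Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
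L\^e and Massey asked which perverse sheaves arise as vanishing cycles of the constant sheaf on affine space. For polynomials, we answer this question up to subquotients. A perverse sheaf of Abelian groups occurs if and only if its rational composition factors are of geometric origin, and the singular locus of the hypersurface can then be taken to be exactly the support of the sheaf. When the support has dimension at most two, the sheaf occurs, locally and rationally, as both a subobject and a quotient. In the other direction, we prove a non-splitting theorem which restricts the vanishing cycles as a whole.
\end{abstract}

\section{Introduction}

Let $f$ be a non-constant analytic function on a connected open subset $\mathcal U$ of $\C^N$, and let $\Sigma f$ be the set of critical points of $f$ which lie on $V(f)$. The coefficient ring $\Lambda$ will be $\Z$ or $\Q$. We write
$$\Phi_f:=\phi_f[-1]\Lambda_{\mathcal U}[N].$$
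This is a self-dual perverse sheaf with support $\Sigma f$. Its stalks give the reduced cohomology of the Milnor fibers of $f$, and it also records the vertical monodromies and the way in which these groups specialize. Extensions by zero from closed subsets are omitted from the notation.

In \cite[Corollary 5.4]{LM}, L\^e and Massey show that $\Phi_f$ can have certain constant direct summands only when $f$ is Milnor equisingular, that is, when $f$ defines a $\mu$-constant family of isolated singularities over a smooth base. They end their paper by asking which perverse sheaves occur as $\Phi_f$. The question matters because the usual sheaf-theoretic bounds for Milnor fibers, such as those of \cite{MPT}, come from perversity, and one would like to know what further constraints are available.

One constraint is that $\Phi_f$ comes from algebraic geometry. Let $S:=\C^m$. Perverse sheaves on $S$ will be algebraically constructible, with finitely generated stalks.

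\begin{defn}\label{def:geom}
A perverse sheaf $P$ on $S$ is geometric if every composition factor of $P\otimes\Q$ is a composition factor of $\pH^k(R\pi_!\Q_Z)$, for some $k$ and some morphism of varieties $\pi:Z\to S$.
\end{defn}

This places no condition on the torsion of $P$, or on the extensions among its composition factors. Our main result says that subquotients of vanishing cycles satisfy no other constraint.

\bigskip
\noindent{\bf Main Theorem} (Theorem \ref{thm:main}). {\it For a perverse sheaf $P$ on $S$, the following are equivalent:

a) $P$ is geometric;

b) $P$ is a subquotient of $\Phi_f$, for a polynomial $f$ on some $\C^N\supseteq S$;

c) $P$ is a subquotient of $\Phi_f$, for a polynomial $f$ on some $\C^N\supseteq S$ with $\Sigma f=\supp P$.}
\bigskip

In particular, {\bf every} torsion perverse sheaf occurs. For critical loci of small dimension, including the one-dimensional case which is central in \cite{LM}, we can say more.

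\bigskip
\noindent{\bf Theorem} (Theorem \ref{thm:embed}). {\it Let $\Lambda=\Q$, and let $P$ be geometric with $\dim\supp P\leq2$. Then there is a polynomial $f$ with $\Sigma f=\supp P$ such that, near the origin, $P$ is both a subobject and a quotient of $\Phi_f$.}
\bigskip

The sheaf $\Phi_f$ as a whole is more rigid than its subquotients.

\bigskip
\noindent{\bf Theorem} (Theorem \ref{thm:nonsplit}). {\it Let $f$ be an analytic germ, and let $P$ be a proper, non-zero perverse subsheaf of the germ of $\Phi_f\otimes\C$. Then the characteristic varieties of $P$ and of the quotient have an irreducible component in common.}
\bigskip

We do not classify the sheaves $\Phi_f$ up to isomorphism. The last section says what remains open.

\section{Geometric Perverse Sheaves}\label{sec:geom}

By resolution of singularities, $R\pi_!\Q_Z$ lies in the triangulated category generated by the complexes $R\bar\pi_*\Q_Y$, with $Y$ smooth and $\bar\pi$ projective. By the Decomposition Theorem \cite{BBD}, the simple geometric sheaves are therefore exactly the simple perverse direct summands of shifts of these complexes.

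It follows from proper base change that being geometric is unaffected by enlarging the ambient affine space. Over $\Q$, the class is stable under Verdier duality. Moreover, we have:

\begin{lem}\label{lem:qu}
If $P$ is geometric and $g$ is a polynomial, then the monodromy $T$ of $\psi_gP$ satisfies $(T^a-1)^b=0$ for some $a,b\geq1$.
\end{lem}

\begin{proof}
Over $\Q$, this is the Monodromy Theorem, together with the exactness of $\psi_g[-1]$. Over $\Z$, it follows that some $(T^a-1)^b$ lies in the torsion ideal of $\operatorname{End}(\psi_gP)$. This ideal is finite, so it is annihilated by some $T^{a'}-1$.
\end{proof}

We will compare geometric sheaves with vanishing cycles by means of the following objects. Given $r\geq1$ non-zero polynomials $g_i$ on $S\times\C^e$, let $Z:=V(g_1,\dots,g_r)$, let $\pi:Z\to S$ be the projection, and put
$$d:=m+e-r,\qquad K(Z):=R\pi_!\Lambda_Z[d],\qquad A(Z):=\pH^0K(Z).$$
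The equations are part of the data, and we do not require that $\dim Z=d$. The sheaf $A(Z)$ is geometric. Since $\Lambda_Z[d]\in\pD^{\geq0}$ and $\pi$ is affine, $K(Z)\in\pD^{\geq0}$; see Section \ref{sec:known}.

\begin{lem}\label{lem:sum}
Given $Z$ and $Z'$, there is a $Z''$ with $A(Z'')\cong A(Z)\oplus A(Z')$, whose image in $S$ is the union of the images of $Z$ and $Z'$.
\end{lem}

\begin{proof}
Replacing $Z$ by $Z\times\{ab=1\}$ raises $d$ by one and replaces $K(Z)$ by $K(Z)\oplus K(Z)[-1]$. Adjoining a variable $x$ and the equation $x=0$ does not change $K(Z)$. Thus, we may assume that $Z$ and $Z'$ have the same $e$ and $r$. Their disjoint union is then defined by $w(w-1)=0$ and $wg_i+(1-w)g_i'=0$.
\end{proof}

\section{Known Results}\label{sec:known}

We use the following facts freely; see \cite{KS} and \cite{MS} for integral coefficients.

\begin{itemize}
\item If $\pi$ is affine, then $R\pi_!$ is left t-exact. The same holds for Stein maps when the direct image is constructible. If $j$ is an affine embedding, then $j_!$ and $Rj_*$ are t-exact. If $i$ is the inclusion of the zero set of $r$ functions, then $i^*[-r]$ is left t-exact.
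\item The microsupport of a subquotient of a perverse sheaf $P$ is contained in that of $P$.
\item For a conic complex on a vector bundle with projection $p$ and zero section $i$, we have $i^!\cong Rp_!$.
\item If $W\subseteq\C^e$ is closed and smooth of pure dimension $n$, and $H$ is a generic hyperplane, then the Gysin map $H^{k-2}_c(W\cap H;\Q)\to H^k_c(W;\Q)$ is onto for $k>n$. This is the affine weak Lefschetz theorem; see \cite{Katz}.
\end{itemize}

Let $C_f:=\{\re f\leq0\}$, and let $\kappa$ be the inclusion of $V(f)$. One has $\Phi_f\cong\kappa^*R\Gamma_{C_f}\Lambda[N]$. Since $\Phi_f$ is self-dual \cite{Mdual}, we obtain
\begin{equation}\label{eq:phi}
\Phi_f\cong\kappa^!\Lambda_{C_f}[N].
\end{equation}
Hence, for $A$ supported on $V(f)$, a morphism $A\to\Phi_f$ is the same as a morphism $A\to\Lambda_{C_f}[N]$.

The next lemma is a form of Beilinson's gluing construction \cite{Be}. We include a proof because we need it over $\Z$. It applies equally to germs.

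\begin{lem}\label{lem:glue}
Let $P$ be perverse, let $g$ be a polynomial, and let $j$ be the inclusion of $\{g\neq0\}$. Suppose that $q(T):=(T^a-1)^b$ annihilates $\psi_gP$. Let $\cM$ be the local system on $\C^*$ given by $M:=\Lambda[T]/((T-1)q)$, and put $J:=j_!(j^*P\otimes g^*\cM)$.

Then $P\cong A/B$, with $A\subseteq J\oplus Q$, where $B$ and $Q$ are supported in $V(g)\cap\supp P$, and $Q$ is a subquotient of $P\oplus J$.
\end{lem}

\begin{proof}
Put $J_*:=Rj_*(j^*P\otimes g^*\cM)$ and $\Psi:=\psi_g[-1]P$. The map $\Lambda\to M$, $1\mapsto q$, is $T$-equivariant and splits as a map of $\Lambda$-modules. It induces an injection $j_!j^*P\to J$ and a map $P\to Rj_*j^*P\to J_*$.

The cokernels of $j_!j^*P\to Rj_*j^*P$ and of $J\to J_*$ are the monodromy coinvariants of $\Psi$ and of $\Psi\otimes M$. The map between them is zero, because $1\otimes q(T)$ agrees on the coinvariants with $q(T^{-1})\otimes1=0$. Thus, the image of $P$ in $J_*$ lies in the image of $J$, and $A:=P\times_{J_*}J$ maps onto $P$. This map is an isomorphism off $V(g)$.

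The natural map $j_!j^*P\to A$ is injective, and is also an isomorphism off $V(g)$. Let $Q$ be its cokernel. The kernel of $A\to J\oplus Q$ lies in $j_!j^*P$, which injects into $J$; so this kernel is zero.
\end{proof}

\section{Local Systems}\label{sec:local}

Let $U$ be a smooth, connected, affine variety. In this section, we freely replace $U$ by a dense affine open subset. In particular, all direct images which occur may be assumed locally constant.

Call a local system $L$ on $U$ {\it geometric} if each composition factor of $L\otimes\Q$ is a subquotient of some $R^k\pi_!\Q$. The generic local systems of a geometric perverse sheaf are geometric. Call $L$ {\it visible} if $L$ itself is a subquotient of $R^k\pi_!\Lambda_Z$, where $Z\subseteq U\times\C^e$ is defined by $e-k$ equations. For such a $Z$, we have $R^i\pi_!\Lambda_Z=0$ for $i<k$.

Visible local systems are stable under subquotients, under dominant pull-backs and, as in Lemma \ref{lem:sum}, under direct sums. Over $\Q$, they are stable under tensor products, by the K\"unneth formula. A visible $\Q$-local system $L$ contains an invariant lattice, so $(\det L)^{\otimes2}$ is trivial. Hence $L^\vee\cong\bigwedge^{\operatorname{rk}L-1}L\otimes\det L$ is also visible.

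The main point in the next proposition is stability under extensions. For the local systems which come from Nori motives, this is a theorem of Jacobsen \cite{Jac}, following Hain \cite{Hain} and D'Addezio and Esnault \cite{DE}. Since we need control of the equations, we give a direct proof. Its use of relative homology goes back to Beilinson's description of the unipotent fundamental group.

\begin{prop}\label{prop:visible}
Every geometric local system is visible.
\end{prop}

\begin{proof}
{\it Reduction to $\Q$.} A finite local system is a quotient of $p_*\Z$ for a finite \'etale map $p$, which is generically defined by one equation in $U\times\C$. So it is visible. If $n$ annihilates the torsion of $L$, then $L$ embeds in $L/nL\oplus L/\text{torsion}$. Finally, $L/\text{torsion}$ embeds in every invariant lattice of $L\otimes\Q$. Thus, we may take $\Lambda=\Q$.

\smallskip
{\it Simple local systems.} Let $L$ be a simple subquotient of $R^k\pi_!\Q_Z$. We induct on the relative dimension of $Z$. After stratifying, we may assume that $Z$ is smooth over $U$, and is a principal open subset of a hypersurface in $U\times\C^{n+1}$. So $Z$ is defined by two equations in $U\times\C^{n+2}$, and $k\geq n$. If $k=n$, then $L$ is visible. If $k>n$, weak Lefschetz lets us replace $Z$ by a generic hyperplane section.

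\smallskip
{\it Reduction to one kind of extension.} We now induct on $\dim U$, the case of a point being clear. There is generically a finite \'etale map $p$ from $U$ to an open subset of an affine space. The system $p_*L$ is geometric, and $L\subseteq p^*p_*L$. Thus, we may assume that $U=\{\Delta(w,z)\neq0\}\subseteq\C^{\dim U-1}\times\C$.

We induct next on the length of $L$. Let $L_1\subseteq L$ be simple. Pushing $L\otimes L_1^\vee$ out along the trace $L_1\otimes L_1^\vee\to\Q$ gives an extension
$$0\to\Q\to E\to W\to0,$$
in which $W=(L/L_1)\otimes L_1^\vee$ is visible. Coevaluation gives a map $L\to E\otimes L_1$. It is injective, since it induces injections on $L_1$ and on $L/L_1$. So it suffices to show that $E$ is visible. Let $W$ be a subquotient of $R:=R^k\pi_!\Q_Z$, with $Z$ defined by $e-k$ equations.

\smallskip
{\it The extension $E$.} After translating $z$ and shrinking the set of $w$'s, the curves $C_w:=\{z\mid\Delta(w,z)\neq0\}$ form a locally trivial family and contain $0$. The restriction of $E$ to $\{z=0\}$ is geometric by base change, and so is visible by induction. Hence, its pull-back $E_0$ to $U$ is visible.

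For a local system $F$ on $U$, define a local system $H(F)$ on $U-\{z=0\}$ by
$$H(F)_{(w,y)}:=H_1\big(C_w,\{0,y\};F\big).$$
The functor $H$ is exact, because $C_w$ retracts onto a graph with vertices $0$ and $y$. The boundary map $H(E)\to E_0\oplus E$ projects onto $E$, and sends $H(\Q)$ into the antidiagonal copy of $\Q$. We thus obtain a surjection
$$H(W)\oplus E_0\longrightarrow(E_0\oplus E)/\Q,$$
and $E$ embeds in the target. As $H(W)$ is a subquotient of $H(R)$, it remains to see that $H(R)$ is visible.

Consider the smooth affine surface
$$C':=\{(z,a,b)\in C_w\times\C^2\mid ab=z(z-y)\},$$
with projection $c:C'\to C_w$. Then $R^0c_*\Q=\Q$, the sheaf $R^1c_*\Q$ is the extension by zero of $\Q$ from $C_w-\{0,y\}$, and the higher direct images vanish. Therefore $H^2(C';R^\vee)\cong H^1(C_w,\{0,y\};R^\vee)$. Dualizing,
$$H(R)_{(w,y)}\cong H^2_c(C';R)\cong H_c^{k+2}(Z\times_UC';\Q).$$
The second isomorphism holds because $R^i\pi_!\Q=0$ for $i<k$, and local systems on $C'$ have no $H^i_c$ for $i<2$. These isomorphisms are compatible with parallel transport in $(w,y)$. The family $Z\times_UC'$ is obtained from $Z$ by adjoining the four variables $z,v,a,b$ and the two equations $v\Delta(w,z)=1$ and $ab=z(z-y)$. So $H(R)$ is visible.
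\end{proof}

Over $\Q$, we can pass from subquotients to subobjects by Chevalley's exterior power argument, which Fres\'an and Jossen \cite{FJ} use for Nori motives.

\begin{lem}\label{lem:shriek}
Let $U\subseteq S$ be smooth, connected and locally closed, and let $L$ be a geometric local system on $U$. After shrinking $U$, its inclusion $j$ is affine, and $j_!L[\dim U]$ is a subquotient of some $A(Z)$, with $Z$ lying over $U$. If $\Lambda=\Q$, it can be taken to be a subobject.
\end{lem}

\begin{proof}
By Proposition \ref{prop:visible}, $L=L_2/L_1$ with $L_1\subseteq L_2\subseteq R=R^k\pi_!\Lambda_Z$. Over $\Q$, put $b:=\operatorname{rk}L_1$. Then $L\otimes\det L_1\subseteq\bigwedge^{b+1}R$, so
$$L\cong L\otimes(\det L_1)^{\otimes2}\subseteq R^{\otimes(2b+1)}.$$
Replacing $Z$ by a fiber power, we may then assume that $L\subseteq R$.

Shrink $U$ to a principal open subset of a complete intersection in $S$. Adjoining the equations of $U$ in $S\times\C$ to those of $Z$, we have $d=k+\dim U$ and $A(Z)=j_!R[\dim U]$. Now use the exactness of $j_!$.
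\end{proof}

\begin{prop}\label{prop:subq}
Every geometric perverse sheaf $P$ is a subquotient of some $A(Z)$, with $Z$ lying over $Y:=\supp P$.
\end{prop}

\begin{proof}
We use Noetherian induction on $Y$. Choose $g$ so that $U:=Y-V(g)$ is non-empty, smooth and connected, and $P$ is a shifted local system on $U$. By Lemmas \ref{lem:qu} and \ref{lem:glue}, $P$ is a subquotient of $J\oplus Q$. Here $J$ is the extension by zero of a shifted geometric local system on $U$, since the composition factors of $\cM\otimes\Q$ have finite monodromy.

If $j':U'\to S$ is the inclusion of a dense affine open subset of $U$, then $j'_!j'^*J\to J$ is onto, because the restriction of $J$ to $Y-U'$ lies in $\pD^{\leq-1}$. By Lemma \ref{lem:shriek}, the proposition holds for $J$. In particular, $J$ is geometric, and hence so is $Q$. The proposition holds for $Q$ by induction, and Lemma \ref{lem:sum} completes the proof.
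\end{proof}

\section{The Main Theorem}\label{sec:main}

We first place $A(Z)$ inside the vanishing cycles of an explicit polynomial. The computation is the Cayley trick, also known as dimensional reduction; compare \cite[Appendix A]{Dav}.

\begin{lem}\label{lem:cayley}
Write $(t,x)$ for the coordinates on $S\times\C^e$. Let $G_i(t,x_0,x)$ be homogenizations of the $g_i$ in the variables $x$, all of the same degree, and put
$$F:=x_0\,(y_1G_1+\dots+y_rG_r).$$
Then $A(Z)$, placed on $S\times\{\mathbf 0\}$, is a subobject of $\Phi_F$.
\end{lem}

\begin{proof}
Here $N=m+e+1+r$. Let $i$ be the inclusion of $S\times\{\mathbf 0\}$, and let $p$ denote projection to $S$. The set $C_F$ is conic, so \eqref{eq:phi} gives $i^!\Phi_F\cong Rp_!\Lambda_{C_F}[N]$.

Put $W:=V(x_0G_1,\dots,x_0G_r)\subseteq S\times\C^{e+1}$. Over a point outside $W$, the fiber of $C_F$ in the $y$-space is a closed half-space, which has no compactly supported cohomology. Over $W$, the fiber is $\C^r$. Hence $i^!\Phi_F\cong Rp_!\Lambda_W[d+1]$.

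The set $W$ is the union of $V(x_0)$ and an open subset isomorphic to $Z\times\C^*$. This gives a distinguished triangle
$$K(Z)\oplus K(Z)[-1]\longrightarrow i^!\Phi_F\longrightarrow\Lambda_S[m][1-e-r]\xrightarrow{+1}.$$
The last term lies in $\pD^{\geq0}$. So $A(Z)$ injects into $\pH^0(i^!\Phi_F)$, which is a subobject of $\Phi_F$.
\end{proof}

The critical locus of $F$ is large. We cut it down by adding high powers of functions, as in the L\^e--Iomdine formulas \cite{Mbook}. Those formulas add a power of a generic linear form. In the next lemma $h$ is arbitrary, and a given subsheaf survives.

\begin{lem}\label{lem:cut}
Let $f$ and $h$ be non-constant polynomials on $\C^N$. Over an open set $\Omega\subseteq\C^N$, let $A\subseteq\Phi_f$ be a perverse subsheaf supported in $V(h)$. Then, for $M\gg0$ and almost all $c$ in the open unit disk $\D$, the sheaf $A$ embeds in $\Phi_{f+ch^M}$ over $\Omega$, and
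$$\Sigma(f+ch^M)=\Sigma f\cap V(h).$$
\end{lem}

\begin{proof}
The last assertion holds once $M\geq2$ and $c$ is a regular value of $-f/h^M$ on $\{h\neq0\}$.

Put $\rho:=(|f|^2+|h|^2)^{1/2}$ and $C':=\{\re f\leq\rho^M\}$, and let $\iota$ be the inclusion of $V(f,h)$. We claim that, for $M\gg0$,
\begin{equation}\label{eq:fat}
\iota^!\Lambda_{C'}\longrightarrow\iota^!\Lambda_{C_f}\quad\text{is an isomorphism.}
\end{equation}
Let $O'\subseteq O$ be the complements of $C'$ and $C_f$. By duality, the claim says that the derived direct images of $\Lambda_O$ and $\Lambda_{O'}$ have the same stalks along $V(f,h)$.

Take a proper modification $\sigma$ with smooth source, which is an isomorphism off $V(f)$, makes $f$ a normal crossing divisor, and makes the ideal $(f,h)$ principal. By proper base change, we may check the claim at the points of $\sigma^{-1}V(f,h)$. In suitable coordinates at such a point, $f=z^a$ and $\rho=|z^b|v$, where $0\neq b\leq a$ and $v$ is smooth and positive.

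Let $M$ exceed all the multiplicities of $f\circ\sigma$, and choose $i$ with $b_i>0$. In a small polydisk, $O$ is a union of segments on which only $|z_i|$ varies. On each segment, $\rho^M/\re f$ increases strictly with $|z_i|$, and tends to $0$ as $z_i\to0$. So $O'$ meets each segment in a non-empty initial interval, and $O'\subseteq O$ is a homotopy equivalence in the polydisk. This proves \eqref{eq:fat}.

Consequently, the given morphism $A\to\Lambda_{C_f}[N]$ lifts to $\Lambda_{C'}[N]$. Regard $F:=f+ch^M$ as a function on $\Omega\times\D$. Since $C_F\subseteq C'\times\D$, the lift yields a morphism
$$\alpha:A\boxtimes\Lambda_\D[1]\longrightarrow\Lambda_{C_F}[N+1],$$
or equivalently a morphism $A\boxtimes\Lambda_\D[1]\to\Phi_F$. The microsupport of the kernel of the latter has no component in the $dc$ direction. So this kernel is $A_0\boxtimes\Lambda_\D[1]$ for some $A_0\subseteq A$, and $\alpha$ vanishes on it. The restriction of $\alpha$ to $c=0$ is, up to shift, the given morphism. Hence the inclusion $A_0\to\Phi_f$ is zero, and $A_0=0$.

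Thus $A\boxtimes\Lambda_\D[1]$ embeds in $\Phi_F$. For almost all $c$, the slice $\Omega\times\{c\}$ is transverse to all of the strata involved. Restricting to it gives an embedding of $A$ in $\Phi_{f+ch^M}$.
\end{proof}

\begin{thm}[Main Theorem]\label{thm:main}
For a perverse sheaf $P$ on $S$, the following are equivalent:

a) $P$ is geometric;

b) $P$ is a subquotient of $\Phi_f$, for a polynomial $f$ on some $\C^N\supseteq S$;

c) $P$ is a subquotient of $\Phi_f$, for a polynomial $f$ on some $\C^N\supseteq S$ with $\Sigma f=\supp P$.
\end{thm}

\begin{proof}
Assume a). By Proposition \ref{prop:subq}, $P$ is a subquotient of some $A(Z)$ with support $Y=\supp P$. By Lemma \ref{lem:cayley}, $A(Z)\subseteq\Phi_F$. Apply Lemma \ref{lem:cut} in turn to generators $h_1,\dots,h_l$ of the ideal of $Y$ in $\C^N$. We obtain
$$f=F+c_1h_1^{M_1}+\dots+c_lh_l^{M_l},$$
with $A(Z)\subseteq\Phi_f$ and $\Sigma f\subseteq Y$. Since $\Phi_f$ is supported on $\Sigma f$, we have $\Sigma f=Y$. This proves c), and c) implies b).

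Assume b). Over $\Q$, the sheaf $\Phi_f$ is a quotient of $\psi_f\Q[N-1]$. If $\sigma$ is an embedded resolution of $V(f)$, then $\psi_f\Q=R\sigma_*\psi_{f\circ\sigma}\Q$. On each stratum of the normal crossing divisor, the cohomology sheaves of $\psi_{f\circ\sigma}\Q$ have finite monodromy, so they are summands of direct images of constant sheaves under finite covers. Thus, $\psi_f\Q$ is obtained from complexes $R\pi_!\Q_Z$ by shifts, cones and direct summands. Hence $\Phi_f$ is geometric, and so is $P$.
\end{proof}

\bigskip

For the rest of this section, let $\Lambda=\Q$. Let $\cE$ be the class of analytic germs of perverse sheaves at $\mathbf 0\in S$ which embed in the germ of some $A(Z)$. It is stable under subobjects and direct sums.

The class $\cE$ is also stable under Nash changes of coordinates. Indeed, such a change is a branch of $v\circ u^{-1}$, for \'etale maps $u,v:W\to S$. We may take $v$ standard \'etale, so that $W$ is defined by two equations in $S\times\C^2$. Then $v_!u^*A(Z)=A(W\times_SZ)$, and its germ has the transform of the germ of $A(Z)$ as a direct summand.

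To pass from subquotients to subobjects, we must show that $\cE$ is stable under certain quotients. The idea is to glue two copies of $A$ along $B$, inside the convolution of $A$ with itself.

\begin{lem}\label{lem:kill}
If $A\in\cE$, $B\subseteq A$ and $\dim\supp B\leq1$, then $A/B\in\cE$.
\end{lem}

\begin{proof}
Suppose first that $S=T\times V$ is a linear splitting and that $B=\Q_T[\tau]$, where $\tau=\dim T$. Let $A\subseteq\pH^0K$ over a small polydisk $\Omega$, where $K=K(Z)$. Let $\Delta:T\times V\times V\to S\times S$ be the inclusion of the fiber product over $T$, and put $a(t,v,v'):=(t,v+v')$. Then
$$Ra_!\Delta^*(K\boxtimes K)[-\tau]=K(Z'),$$
where $Z':=Z\times_TZ$ is defined by $2r$ equations and maps to $S$ via $a$.

Over $\Omega\times\Omega$, consider
$$D:=A\boxtimes B+B\boxtimes A\subseteq\pH^0(K\boxtimes K).$$
It is the quotient of $(A\boxtimes B)\oplus(B\boxtimes A)$ by the antidiagonal $B\boxtimes B$. Since $B$ is constant along $T$, the complex $D':=\Delta^*D[-\tau]$ is perverse. It consists of two copies of $A$, placed on $\{v'=0\}$ and on $\{v=0\}$, glued along $B$.

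The support of $D'$ is closed in $a^{-1}(\Omega)$. So the morphism $D'\to\Delta^*(K\boxtimes K)[-\tau]$, which is defined near this support, extends over $a^{-1}(\Omega)$. Its cone lies in $\pD^{\geq0}$, since $\Delta^*[-\tau]$ is left t-exact. As $Ra_!$ is also left t-exact,
$$Ra_!D'=(A\oplus A)/\{(b,-b)\mid b\in B\}$$
embeds in $A(Z')$. The antidiagonal embeds $A/B$ in this sheaf.

Now let $B$ be arbitrary. The branches of its support are branches of algebraic curves, and its monodromies on them are quasi-unipotent by Lemma \ref{lem:qu}. Choose coordinates so that $t_1$ is non-constant on each branch, and let $\theta(t):=(t_1^n,t_2,\dots,t_m)$. For any $P$, the complex $\theta_*\theta^*P$ is the direct sum of $P$ and the extension by zero of a twist of $P$ from $\{t_1\neq0\}$. Thus $\theta^*$ is t-exact. Both $\theta^*$ and $\theta_*$ carry sheaves of the form $A(Z)$ to sheaves of that form. So it suffices to show that $\theta^*A/\theta^*B\in\cE$.

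For sufficiently divisible $n$, the branches $\nu$ of $\supp\theta^*B$ are smooth, and the monodromies are unipotent. Each composition factor of $\theta^*B$ is then $\Q_{\mathbf 0}$ or $\Q_\nu[1]$, and each $\nu$ can be made linear by a Nash change of coordinates. We remove these factors one at a time, using the first case.
\end{proof}

\begin{thm}\label{thm:embed}
Let $\Lambda=\Q$, and let $P$ be geometric with $\dim\supp P\leq2$. Then there is a polynomial $f$ with $\Sigma f=\supp P$ such that, near the origin, $P$ is both a subobject and a quotient of $\Phi_f$.
\end{thm}

\begin{proof}
We first show that the germ of $P$ lies in $\cE$. If $\dim\supp P\leq1$, this follows from Proposition \ref{prop:subq} and Lemma \ref{lem:kill}.

Otherwise, choose $g$ so that $\supp P-V(g)$ is a smooth dense subset of the two-dimensional part of the support, on which $P$ is a shifted local system. In Lemma \ref{lem:glue}, $B$ and $Q$ are then supported on curves, and so $Q\in\cE$. By Lemma \ref{lem:shriek}, $J$ is the quotient of a member of $\cE$ by a subobject supported on a curve, so $J\in\cE$. Hence $A\in\cE$, and $P=A/B\in\cE$.

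Apply this to the sum of $P$ and its Verdier dual. Lemmas \ref{lem:cayley} and \ref{lem:cut} embed the germ of this sum in some $\Phi_f$ with $\Sigma f=\supp P$. Since $\Phi_f$ is self-dual, $P$ is also a quotient.
\end{proof}

\begin{cor}\label{cor:curve}
Let $P$ be a germ of a rational perverse sheaf, supported on an algebraic curve $Y$. Then $P$ embeds in the germ of $\Phi_f$ for some polynomial $f$ if and only if its monodromies on the punctured branches are quasi-unipotent.
\end{cor}

\begin{proof}
Necessity follows from Lemma \ref{lem:qu}. Conversely, apply Lemma \ref{lem:glue} with a generic linear form $g$. Then $B$ and $Q$ are supported at the origin. The local system of $J$ embeds, on every branch, in $g^*\cM'$ for one quasi-unipotent local system $\cM'$ on $\C^*$. The extension by zero of $g^*\cM'[1]$ from the smooth part of $Y-V(g)$ is geometric, so $J\in\cE$. We finish as in Theorem \ref{thm:embed}.
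\end{proof}

\section{Non-splitting}\label{sec:nonsplit}

In this section, $f$ is an analytic germ at $\mathbf 0\in\C^N$, and $\Phi:=\Phi_f\otimes\C$. All sheaves, modules and characteristic varieties are taken near the origin.

We recall what we need from M. Saito's work. Let $\widetilde B:=\cO[u,u^{-1}]\delta$, where $u=\partial_t^{-1}$, be the microlocalized graph module of $f$. The action of $\partial_i$ is given by $\partial_i(a\delta)=(\partial_ia-u^{-1}a\,\partial_if)\delta$. Put $\cL:=\cO[u]\delta$ and $F_p\widetilde B:=u^{-p}\cL$.

By \cite[\S2]{Sa94}, $\widetilde B$ has an exhaustive decreasing filtration $V^\alpha$ by $\mathcal D$-submodules, indexed by $\frac1e\Z$ for some $e$. It satisfies $uV^\alpha=V^{\alpha+1}$ and $\cL\subseteq V^0$, and $\partial_tt-\alpha$ is nilpotent on $M^\alpha:=\Gr_V^\alpha\widetilde B$. The $\mathcal D$-module $M:=\bigoplus_{0\leq\alpha<1}M^\alpha$ corresponds to $\Phi$, and $F$ induces its Hodge filtration, up to shifts on the summands.

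By \cite[5.1.13]{Sa88}, applied to the weight-graded pieces, $\Gr^FM$ is Cohen--Macaulay of dimension $N$ over $\Gr\mathcal D$. In particular:
\begin{equation}\label{eq:pure}
\text{$\Gr^FM$ has no non-zero submodule of dimension less than $N$.}
\end{equation}

\begin{thm}\label{thm:nonsplit}
If $0\neq P\subsetneq\Phi$, then the characteristic varieties of $P$ and $\Phi/P$ have an irreducible component in common.
\end{thm}

\begin{proof}
Suppose not. By self-duality, the dual of $\Phi/P$ is a subobject of $\Phi$. Comparing characteristic cycles, we see that it is a complement of $P$. There are no non-zero morphisms between the two summands, so the decomposition respects the monodromy eigenspaces. We obtain decompositions $M^\alpha=M_1^\alpha\oplus M_2^\alpha$, compatible with $u$, such that $M_1$ and $M_2$ have no common characteristic component. We will lift this splitting to a quotient of $\cL$.

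By \eqref{eq:pure}, $\Gr^FM_1\cap\Gr^FM_2=0$ in $\Gr^FM$. Hence $F_pM=F_pM_1\oplus F_pM_2$. Let $G^\alpha$ be the image of $\cL\cap V^\alpha$ in $M^\alpha$. Then $G:=\bigoplus_\alpha G^\alpha$ is the Rees module of $(M,F)$. It is finitely generated over the graded ring $\mathcal R$ generated by $\cO$, $u$ and the $u\partial_i$. We have $G=G_1\oplus G_2$ and $G_i/uG_i=\Gr^FM_i$. We claim that
\begin{equation}\label{eq:hom}
\operatorname{Hom}_{\mathcal R}\big(G_1,\,G_2[u^{-1}]/G_2\big)=0.
\end{equation}
Indeed, a non-zero map has image in $u^{-k}G_2/G_2$ for a least $k\geq1$. It induces a non-zero map $\Gr^FM_1\to\Gr^FM_2$, whose image contradicts \eqref{eq:pure}.

For $b\in\widetilde B$, let $b^\alpha\in M^\alpha$ be the component of $b$ modulo $V^{>\alpha}$ in the generalized $\alpha$-eigenspace of $\partial_tt$. Write $b^\alpha=b_1^\alpha+b_2^\alpha$. These components are $\mathcal D$-linear in $b$, and $(ub)^{\alpha+1}=ub^\alpha$. Also, $b\in V^\alpha$ if and only if $b^\beta=0$ for all $\beta<\alpha$. For $\epsilon>0$, an {\it $\epsilon$-lift} of $\sigma\in G_1^\alpha$ is an element $b\in\cL\cap V^\alpha$ such that $b^\alpha=\sigma$ and $b_2^\beta=0$ for all $\beta<\alpha+\epsilon$.

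We show by induction on $\epsilon\in\frac1e\Z$ that every homogeneous $\sigma\in G_1$ has an $\epsilon$-lift. This is clear for $\epsilon=1/e$. Assume it for $\epsilon$, and define
$$\omega(\sigma):=[b_2^{\alpha+\epsilon}]\in M_2^{\alpha+\epsilon}/G_2^{\alpha+\epsilon},$$
where $b$ is an $\epsilon$-lift of $\sigma$.

To see that $\omega$ is well defined, let $b$ be an $\epsilon$-lift of $0\in G_1^\alpha$. If $b\in V^\beta$ with $\alpha<\beta<\alpha+\epsilon$, then $b^\beta\in G_1^\beta$. Subtracting an $\epsilon$-lift of $b^\beta$ moves $b$ into $V^{>\beta}$, and does not change $b_2^\gamma$ for $\gamma\leq\alpha+\epsilon$. After finitely many steps $b\in\cL\cap V^{\alpha+\epsilon}$, and so $b_2^{\alpha+\epsilon}\in G_2$.

Homogeneous elements of $\mathcal R$ take $\epsilon$-lifts to $\epsilon$-lifts, so $\omega$ is $\mathcal R$-linear. By \eqref{eq:hom}, $\omega=0$. Subtracting a suitable element of $\cL\cap V^{\alpha+\epsilon}$ therefore turns any $\epsilon$-lift into an $(\epsilon+1/e)$-lift. This completes the induction. The same argument applies with the indices $1$ and $2$ exchanged.

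Now fix an integer $k$ so large that $G_1$ and $G_2$ are both non-zero in degrees less than $k$. The module
$$\cL/(\cL\cap V^k)\subseteq\bigoplus_{0\leq\alpha<k}M_1^\alpha\ \oplus\bigoplus_{0\leq\alpha<k}M_2^\alpha$$
is spanned by $k$-lifts, each of which lies in one of the two displayed summands. So it is the direct sum of two non-zero $\cO[u]$-submodules. But it is a quotient of the local ring $\cO[u]/(u^k)$, and so is indecomposable. This is a contradiction.
\end{proof}

Corollary 5.4 of \cite{LM} assumes that the constant sheaves on {\it all} of the top-dimensional components split off. We now see that one component, of any dimension, is enough.

\begin{cor}\label{cor:one}
Let $\nu$ be a smooth irreducible component of $\Sigma f$, with generic transverse Milnor number $\mu$. If $\C^\mu_\nu[\dim\nu]$ is a subobject or a quotient of $\Phi$, then $\Sigma f=\nu$ and $f$ is Milnor equisingular.
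\end{cor}

\begin{proof}
By duality, we may assume that it is a subobject. Its characteristic cycle is $\mu[T^*_\nu\C^N]$, and $\mu$ is the full multiplicity of this component in $\Phi$. By Theorem \ref{thm:nonsplit}, the subobject is all of $\Phi$. So $\Sigma f=\nu$, and the lowest reduced Betti number of the Milnor fiber is $\mu$, which is the top L\^e number. The Main Theorem of \cite{LM} now applies.
\end{proof}

\section{Remarks, Counterexamples, and Questions}

In view of Corollary \ref{cor:curve}, one might expect quasi-unipotence along arcs to be the only condition in every dimension. It is not.

\begin{exm}
Let $C$ be a smooth plane quartic, and let $Y\subseteq\C^3$ be the cone over it. Compose a surjection $\pi_1(C)\to\Z$ with the representation $1\mapsto\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and pull the resulting local system back to $Y-\{\mathbf 0\}$. Its monodromy along every small punctured analytic arc is trivial.

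This local system is irreducible over $\Q$, and its monodromy group is infinite and Abelian. By Deligne's theorem that the connected algebraic monodromy group of a smooth projective family is semisimple \cite[4.2.9]{De}, it is not geometric. So its intermediate extension is not a subquotient of $\Phi_f$ for any polynomial $f$.
\end{exm}

Nor can ``subquotient of'' be replaced by ``isomorphic to'' in the Main Theorem, even for sheaves which are self-dual and semisimple.

\begin{exm}
The sheaf $\Q_{\C^m}[m]\oplus\Q_{\mathbf 0}$, with $m\geq1$, is geometric, semisimple and self-dual. By Theorem \ref{thm:nonsplit}, it is not isomorphic to any $\Phi_f$.
\end{exm}

Two questions lie between our positive and negative results, and we leave both open.

\begin{ques}
Does Theorem \ref{thm:embed} hold for supports of every dimension?
\end{ques}

Our proof uses that a finite cover with smooth source makes the branches of a curve smooth and their monodromies unipotent. We know of no substitute for this step when the sheaf $B$ of Lemma \ref{lem:kill} has larger support.

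\begin{ques}
Is every simple geometric perverse sheaf a direct summand of some $\Phi_f$?
\end{ques}

\end{document}
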